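\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}

\begin{document}

\title[Solvability and the spaces $B(q,G)$]{Solvable groups, Sylow numbers
and the nilpotent filtration of classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
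Let $G$ be a finite group, and let $B(q,G)\subset BG$ be the space of Adem,
Cohen and Torres Giese, built from the subgroups of nilpotency class less
than $q$. It is shown that for every integer $q\ge 4$ the solvability of
$G$ is a homotopy invariant of $B(q,G)$, and that it depends only on the
type of this space under mod $2$ homology equivalences. The case of a mod
$2$ acyclic space is the odd-order theorem of Feit and Thompson. For $q=2$
the statement is false, even for integral homology equivalences. On the
other hand, the mod $2$ type of the map $B(q,G)\to BG$ determines
solvability for all $q\ge 3$. It also does so for $q=2$ unless $G$ involves
the single simple group $PSL_2(\F_{243})$, and this exception does occur.
A further application is that the abstract poset of $2$--subgroups of a
finite group determines whether the group is solvable.
\end{abstract}

\maketitle
\tableofcontents

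\section{Introduction}

Let $G$ be a finite group. Using spaces of homomorphisms from free
nilpotent groups, Adem, Cohen and Torres Giese \cite{ACT} constructed
subspaces
$$B(2,G)\subset B(3,G)\subset B(4,G)\subset\dots\subset BG$$
together with covering spaces $E(q,G)\to B(q,G)$. They observed that the
Feit--Thompson Theorem \cite{FT} can be restated as a property of the map
$H_1(E(2,G))\to H_1(B(2,G))$, whose cokernel is $G/[G,G]$ (\cite{ACT},
Proposition 7.2). This raises the question of whether the spaces $B(q,G)$
themselves can tell solvable groups from non--solvable ones.

The main result of this paper is that they can from the stage $q=4$ on, and
that the prime $2$ suffices. Say that two spaces have the same \textsl{mod
$2$ type} if they are joined by a zigzag of mod $2$ homology equivalences.
\emph{If $q\ge 4$ is an integer, $H$ is a finite solvable group, and
$B(q,G)$ has the same mod $2$ type as $B(q,H)$, then $G$ is solvable.}
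No homomorphism between the groups is assumed, and their orders may differ.
For $H=1$ this is the Feit--Thompson Theorem. The argument uses that
theorem and so does not reprove it. It also uses Goldschmidt's theorem on
strongly closed abelian subgroups \cite{Go}, but not the classification of
the finite simple groups.

The statement fails at both ends of the filtration. The map
$BA_4\to BA_5$ is a mod $2$ homology equivalence, and a non--solvable group
will be constructed whose space $B(2,G)$ is joined by integral homology
equivalences to that of a supersolvable group. However, the two ends taken
together almost suffice: the mod $2$ type of the map $B(2,G)\to BG$
determines solvability unless $PSL_2(\F_{243})$ is a section of $G$. The
exception comes from the identity $(3^5-1)/2=11^2$. For $q=3$ the map always
determines solvability; whether the space $B(3,G)$ alone does so is left
open.

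Earlier recognition theorems for these spaces concern commutativity rather
than solvability; see Okay \cite{Ok} and Antol\'{\i}n-Camarena,
Gritschacher and Villarreal \cite{AGV}. In group theory, Suzuki \cite{Su}
and Zappa \cite{Za} proved that the lattice of all subgroups determines
solvability, whereas Piwek \cite{Pi} showed that the numbers of elements of
each order do not. The $2$--fusion system, which is the information
contained in the mod $2$ type of $BG$, fails to detect the simple groups on
Goldschmidt's list, as in Aschbacher's theory of solvable fusion systems
(\cite{AKO}, Part II). Here those groups are detected by the failure of a
Brauer--Wielandt relation among numbers of Sylow subgroups. Related formulas
for coprime actions and for $p$--solvable groups appear in work of Navarro
and Rizo \cite{NR} and of Gheri \cite{Gh}.

The contents of the sections are as follows. Section \ref{sec:primary}
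splits $B(q,G)$ homologically into primary parts. Section \ref{sec:maps}
shows that the mod $2$ type of $B(q,G)$ determines how many homomorphisms
from a finite $2$--group represent a given homotopy class (Theorem
\ref{thm:count}). The relation among Sylow numbers is the subject of Section
\ref{sec:sylow}, where the theorem of Suzuki and Zappa is strengthened to
the poset of $2$--subgroups (Theorem \ref{thm:poset}). These ingredients are
combined in Section \ref{sec:main} to prove the main result (Theorem
\ref{thm:main}). Section \ref{sec:fibration} treats the map $B(q,G)\to BG$
(Theorem \ref{thm:map}). The counterexamples for $q=2$ are given in Section
\ref{sec:examples} (Theorem \ref{thm:example} and Example \ref{exm:243}).

\section{The Primary Parts of $B(q,G)$}\label{sec:primary}

This section fixes notation and reduces homological questions to one prime
at a time. Throughout, $G$ and $H$ are finite groups and $q\ge 2$ is an
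integer. Spaces are taken to be simplicial sets. The $n$--simplices of
$B(q,G)\subset BG$ are the $n$--tuples which generate a nilpotent subgroup
of class less than $q$. Thus $B(q,G)$ is the union of the classifying spaces
of these subgroups.

\begin{defin}
For a prime $p$, let $B(q,G)_p$ be the union of the subspaces $BP$, where
$P$ runs over the $p$--subgroups of $G$ of class less than $q$. For $p=2$
the poset of these subgroups, the trivial one included, is denoted by
$\cS(q,G)$.
\end{defin}

Since $BP\cap BP'=B(P\cap P')$, the union $B(q,G)_2$ is weakly equivalent to
$\hocolim_{P\in\cS(q,G)}BP$, just as in \cite{ACT}, Section 4.

\begin{defin}
A \textsl{mod $p$ equivalence} is a map inducing an isomorphism on
$H_*(-;\F_p)$. Two spaces have the same \textsl{mod $p$ type} if they are
joined by a finite zigzag of mod $p$ equivalences. Two maps have the same
mod $p$ type if they are joined by a finite zigzag of commutative squares
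which are mod $p$ equivalences on sources and on targets.
\end{defin}

\begin{lem}\label{lem:wedge}
The inclusion $\bigvee_pB(q,G)_p\to B(q,G)$ induces an isomorphism in
integral homology, and $B(q,G)_p\to B(q,G)$ is a mod $p$ equivalence.
\end{lem}

\begin{proof}
The subspaces $B(q,G)_p$ meet only in the basepoint. If $N\le G$ is
nilpotent of class less than $q$, with Sylow subgroups $N_p$, then their
wedge meets $BN=\prod_p BN_p$ in $\bigvee_pBN_p$. By the K\"unneth theorem
the inclusion of this subspace in $BN$ is a homology isomorphism. The family
of subspaces $BN$ is closed under intersection, so the first assertion
follows by Mayer--Vietoris induction. The same induction shows that
$B(q,G)_\ell$ is mod $p$ acyclic for $\ell\ne p$.
\end{proof}

\section{Maps into $B(q,G)$ and a Counting Theorem}\label{sec:maps}

The aim here is to extract numerical information about $G$ from the mod $2$
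type of $B(q,G)$. The letter $T$ will denote a finite $2$--group and
$X^\wedge$ the Bousfield--Kan $2$--completion of $X$. Completion turns mod
$2$ equivalences into weak equivalences (\cite{BK}, I.5.5).

\begin{defin}
Let $\Hom_q(T,G)$ be the set of homomorphisms $f\colon T\to G$ whose image
has class less than $q$. Let $\Rep_q(T,G)$ be its quotient by the
equivalence relation generated by
$$f\sim gfg^{-1}\quad\text{whenever}\quad\langle g,f(T)\rangle\in\cS(q,G).$$
The number of homomorphisms in a class $c\in\Rep_q(T,G)$ is denoted by
$|c|$.
\end{defin}

These sets are contravariant functors of $T$. Equivalent homomorphisms are
conjugate in $G$, and so have the same kernel. The kernel can be read off
from the functor: it contains a normal subgroup $N$ if and only if the class
comes from $\Rep_q(T/N,G)$.

The following special case of \cite{BLO}, Proposition 4.2, which rests on
work of Lannes, will be needed. If $F$ is a diagram indexed by a finite
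poset whose values are classifying spaces of finite $2$--groups, then the
natural map
\begin{equation}\label{eq:blo}
\bigl(\hocolim\Map(BT,F)\bigr)^\wedge\longrightarrow
\Map\bigl(BT,(\hocolim F)^\wedge\bigr)
\end{equation}
is a homotopy equivalence. Put
$$Y(T)=\hocolim_{P\in\cS(q,G)}\Map(BT,BP).$$
The space $\Map(BT,BP)$ has one component, equivalent to $BC_P(f(T))$, for
each conjugacy class of homomorphisms $f\colon T\to P$. Hence $Y(T)$ has
finitely generated homology in each degree, and
\begin{equation}\label{eq:pi0}
\Rep_q(T,G)=\pi_0Y(T)\cong[BT,B(q,G)^\wedge].
\end{equation}
For a class $c$, let $\chi(c)$ be the Euler characteristic of the rational
homology of the corresponding component of $Y(T)$.

\begin{lem}\label{lem:euler}
A zigzag of mod $2$ equivalences between $B(q,G)$ and $B(q,H)$ induces
bijections $\Rep_q(T,G)\cong\Rep_q(T,H)$ which are natural in $T$ and
preserve $\chi$.
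\end{lem}

\begin{proof}
The bijections are given by (\ref{eq:pi0}). Completion may change the
homology of $Y(T)$, so a double suspension will be used to deal with $\chi$.

For a pointed space $M$ let $\Phi(M)=\Map(BT,M^\wedge)$, pointed by the
constant map. There is a natural map $M\to\Phi(M)$. The natural map
$M^\wedge\times N^\wedge\to(M\times N)^\wedge$ of \cite{BK}, I.7.2 gives a
pairing $\Phi(M)\wedge\Phi(N)\to\Phi(M\wedge N)$, and therefore a map
$\Sigma^2\Phi(M)\to\Phi(\Sigma^2M)$. Now let $X$ be any space and
$M=\Sigma^2(X_+)$. The diagonal of $X$ induces $\Sigma^2M\to M\wedge M$, and
so there is a diagram
\begin{equation}\label{eq:diag}
\Sigma^2\Phi(M)\longrightarrow\Phi(M\wedge M)\longleftarrow
\Phi(M)\wedge\Phi(M).
\end{equation}
It is natural in $X$ and $T$, and a mod $2$ equivalence in $X$ induces a
weak equivalence of diagrams.

Take $X=\hocolim_{\cS(q,G)}BP$ and $Y=Y(T)$. The map $Y\to\Map(BT,X)$
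induces a map to (\ref{eq:diag}) from the diagram
$$\Sigma^4Y_+\xrightarrow{\ \Delta\ }\Sigma^2Y_+\wedge\Sigma^2Y_+
\xleftarrow{\ =\ }\Sigma^2Y_+\wedge\Sigma^2Y_+ .$$
This is a mod $2$ equivalence on each term. Indeed, products, disjoint
basepoints and suspensions can be formed at the level of indexing posets.
One takes a product of posets, adds an isolated element, or adds two
incomparable elements above all the others, the new elements being sent to a
point. Thus (\ref{eq:blo}) applies to $M$ and to
$M\wedge M=\Sigma^4(X\times X)_+$. It identifies $\Phi(M)$ and
$\Phi(M\wedge M)$ with the completions of $\Sigma^2Y_+$ and
$\Sigma^4(Y\times Y)_+$. These spaces are simply connected, so their
completion maps are mod $2$ equivalences.

A mod $2$ equivalence is also an isomorphism on cohomology with coefficients
in the $2$--adic integers $\Z_2$. It follows that
$H^*(Y;\Z_2)\cong\widetilde H^{*+2}(\Phi(M);\Z_2)$, and that (\ref{eq:diag})
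determines the cup product. So the zigzag induces an isomorphism between the
rings $H^*(Y;\Z_2)$ attached to $G$ and to $H$. The natural map
$\Sigma^2\Map(BT,X^\wedge)_+\to\Phi(M)$ shows that in degree zero this
isomorphism agrees with the bijection of components given by (\ref{eq:pi0}).
Finally, if $e_c\in H^0(Y;\Z_2)$ is the idempotent of the component $c$,
then $\chi(c)=\sum_i(-1)^i\operatorname{rank}e_cH^i(Y;\Z_2)$.
\end{proof}

\begin{thm}\label{thm:count}
The bijections of Lemma \ref{lem:euler} preserve the cardinalities $|c|$.
\end{thm}

\begin{proof}
For $P\in\cS(q,G)$ let $w(P)$ be the sum of $(-1)^k$ over all chains
$P=P_0<\dots<P_k$ in $\cS(q,G)$. The components of $\Map(BT,BP)$ are
rationally acyclic, so the skeletal filtration of the homotopy colimit gives
$$\chi(c)=\sum_Pw(P)\,\bigl|(c\cap\Hom(T,P))/P\bigr|.$$
For each $f\in c$ the sum $\sum_{P\ge f(T)}w(P)$ is the Euler characteristic
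of a poset with a least element, and hence equals $1$. Therefore
$$|c|=\sum_Pw(P)\,|c\cap\Hom(T,P)|.$$

Consider the pairs $(P,a)$, where $P$ is an abstract $2$--group and
$a\in\Rep_q(P,G)$ is a class of injections. There are finitely many of them
up to isomorphism. Each member of $\cS(q,G)$ determines a pair through its
inclusion in $G$. Let $W(P,a)$ be the sum of $w$ over the members whose pair
is isomorphic to $(P,a)$. The two formulas become
\begin{align}
\chi(c)&=\sum_{(P,a)}W(P,a)\,
 \bigl|\{\phi\in\Hom(T,P):\phi^*a=c\}/P\bigr|,\label{eq:chi}\\
|c|&=\sum_{(P,a)}W(P,a)\,
 \bigl|\{\phi\in\Hom(T,P):\phi^*a=c\}\bigr|.\label{eq:size}
\end{align}
Let $(T,c)$ in (\ref{eq:chi}) run over the same set of pairs. The
coefficient of $W(P,a)$ is zero unless $|T|<|P|$ or the two pairs are
isomorphic, and in the second case it is positive. The system is thus
triangular, and the numbers $W(P,a)$ are determined by the functor
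$\Rep_q(-,G)$ together with $\chi$. By (\ref{eq:size}) so are the numbers
$|c|$.
\end{proof}

\section{Sylow Numbers and the Poset of $2$--Subgroups}\label{sec:sylow}

This section is purely group theoretic. For a finite group $\Gamma$, write
$O(\Gamma)$ for its largest normal subgroup of odd order and $O_2(\Gamma)$
for its largest normal $2$--subgroup. A \textsl{$2$--local subgroup} is the
normalizer of a non--trivial $2$--subgroup. A subgroup $U$ of a Sylow
$2$--subgroup $Q$ is \textsl{strongly closed} if every element of $Q$ which
is conjugate in $\Gamma$ to an element of $U$ lies in $U$.

\begin{defin}
Let $n_\Gamma(E)$ be the number of Sylow $2$--subgroups of $\Gamma$ which
contain the $2$--subgroup $E$. If $V\le\Gamma$ is a four--group, with
subgroups $V_1,V_2,V_3$ of order two, put
$$\delta_\Gamma(V)=
\frac{n_\Gamma(1)\,n_\Gamma(V)^2}{n_\Gamma(V_1)\,n_\Gamma(V_2)\,n_\Gamma(V_3)}.$$
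\end{defin}

\begin{lem}\label{lem:delta}
The number $\delta_\Gamma(V)$ has the following properties.
\begin{enumerate}
\item If $V\le N\trianglelefteq\Gamma$, then $\delta_\Gamma(V)=\delta_N(V)$.
\item If $O\trianglelefteq\Gamma$ has odd order, then
$\delta_\Gamma(V)=\delta_{\Gamma/O}(VO/O)$.
\item If $V$ lies in a strongly closed subgroup $U$, then $\delta_\Gamma(V)$
is unchanged when each $n_\Gamma(E)$ is replaced by the number of conjugates
of $U$ containing $E$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) and (3), the assignments $Q^g\mapsto Q^g\cap N$ and $Q^g\mapsto U^g$
are equivariant maps between transitive $\Gamma$--sets, so their fibres have
constant size. A subgroup $E\le V$ lies in $Q^g$ if and only if it lies in
the image of $Q^g$. The constant cancels in $\delta$.

For (2), a Sylow $2$--subgroup of $\Gamma/O$ containing $EO/O$ has the form
$QO/O$ with $E\le Q$. If $x\in O$ and $E\le Q^x$, then
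$[E,x^{-1}]\le Q\cap O=1$. So $C_O(E)$ is transitive on the Sylow
$2$--subgroups of $QO$ containing $E$, with stabilizer $C_O(Q)$. Hence
$$n_\Gamma(E)=n_{\Gamma/O}(EO/O)\,|C_O(E)|/|C_O(Q)|.$$
Now apply the Brauer--Wielandt formula \cite{Wi}, which states that
$|O|\,|C_O(V)|^2=\prod_i|C_O(V_i)|$ when a four--group acts on a group of
odd order.
\end{proof}

Recall Goldschmidt's theorem (\cite{Go}, Theorem A), in the case where
$O(\Gamma)=O_2(\Gamma)=1$. If $U$ is a strongly closed abelian
$2$--subgroup, then its normal closure $N$ is a direct product of simple
groups, and $U$ is the subgroup generated by the involutions in a Sylow
$2$--subgroup of $N$. Each factor is one of the following:
\begin{itemize}
\item[a)] $PSL_2(\F_{2^n})$ with $n\ge 3$, $Sz(2^n)$ with $n\ge 3$ odd, or
$PSU_3(2^n)$ with $n\ge 2$;
\item[b)] $PSL_2(\F_r)$ with $r\equiv\pm3\pmod 8$ and $r\ge5$;
\item[c)] a group of Janko--Ree type, which has an involution with
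centralizer $\Z/2\times PSL_2(\F_r)$ for some $r\ge 5$.
\end{itemize}

\begin{prop}\label{prop:dichotomy}
Let $U\ne1$ be a strongly closed elementary abelian $2$--subgroup of
$\Gamma$.
\begin{enumerate}
\item If $\Gamma$ is solvable, then $\delta_\Gamma(V)=1$ for every
four--group $V\le U$.
\item Suppose that $\Gamma$ is not solvable but that all its $2$--local
subgroups are. Then the normal closure $S$ of $U$ in $\Gamma/O(\Gamma)$ is a
simple group of type a) or b), $|U|\ge4$, and $\delta_\Gamma(V)\ne1$ for
every four--group $V\le U$. In case b), with $r\equiv\epsilon\pmod4$ and
$\epsilon=\pm1$,
\begin{equation}\label{eq:psl}
\delta_\Gamma(V)=\frac{r(r+\epsilon)}{6}\cdot
\Bigl(\frac{4}{r-\epsilon}\Bigr)^2 .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Dividing by $O(\Gamma)$ does not change fusion in a Sylow $2$--subgroup, and
the $2$--local subgroups of the quotient are the images of those of
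$\Gamma$. Also $O(\Gamma)$ is solvable by \cite{FT}. In view of Lemma
\ref{lem:delta}(2) it may therefore be assumed that $O(\Gamma)=1$.

(1) Here $P=O_2(\Gamma)$ contains its centralizer. By strong closure
$U\cap P$ is normal in $\Gamma$ and $[U,P]\le U\cap P$. Thus $U$ lies in the
normal subgroup of elements which act trivially on both $U\cap P$ and
$P/(U\cap P)$. An element of odd order in that subgroup centralizes $P$ and
so is trivial. The subgroup is therefore a $2$--group, whence $U\le P$ and
$U\trianglelefteq\Gamma$. By Lemma \ref{lem:delta}(1),
$\delta_\Gamma(V)=\delta_U(V)=1$.

(2) The hypothesis gives $O_2(\Gamma)=1$, so Goldschmidt's theorem applies.
Centralizers of involutions are solvable; hence there is only one simple
factor $S$, and it is not of type c). In the remaining cases $|U|\ge4$, and
$\delta_\Gamma(V)=\delta_S(V)$. In case a), distinct Sylow $2$--subgroups of
$S$ meet trivially, so $\delta_S(V)=n_S(1)>1$. In case b), $V$ is a Sylow
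$2$--subgroup with normalizer $A_4$, and the centralizer of an involution is
dihedral of order $r-\epsilon$. Thus
$$n_S(1)=r(r^2-1)/24,\qquad n_S(V_i)=(r-\epsilon)/4,\qquad n_S(V)=1,$$
which gives (\ref{eq:psl}). Since $r>3$, this number has positive valuation
at the prime dividing $r$.
\end{proof}

The first application also serves as a model for the proof of the main
theorem.

\begin{thm}\label{thm:poset}
If the posets of $2$--subgroups of $G$ and $H$ are isomorphic and $H$ is
solvable, then $G$ is solvable.
\end{thm}

\begin{proof}
Suppose not, and let $D\le G$ be maximal among the $2$--subgroups, possibly
trivial, with non--solvable normalizer. Then $\Gamma=N_G(D)/D$ is
non--solvable and its $2$--local subgroups are solvable. Let $D'\le H$
correspond to $D$ and put $\Gamma'=N_H(D')/D'$.

Call a family of $2$--subgroups of $\Gamma$ \textsl{closed} if it contains
the trivial group, all subgroups of its members, and every $2$--group
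generated by two members. Let $\cF_0$ be the smallest closed family
containing the subgroups of order two. Let $\cF_{i+1}$ be the smallest
closed family containing the Frattini subgroups of the members of $\cF_i$.
Define $\cF_i'$ for $\Gamma'$ in the same way.

Each step can be carried out inside the poset of $2$--subgroups of $G$. The
subgroups of order two are the elements covering $D$, the subgroups of $E/D$
form the interval $[D,E]$, generation is the join, and the Frattini subgroup
of $E/D$ is the meet of the coatoms of $[D,E]$. So the given isomorphism
carries $\cF_i$ onto $\cF_i'$, preserving inclusions and orders.

If the members of $\cF_i'$ lie in a normal subgroup $M$ of $\Gamma'$ and
$M/M_1$ is a chief factor, then the members of $\cF'_{i+1}$ lie in $M_1$.
Hence $\cF_i'$ is eventually trivial. By \cite{FT}, $\cF_0$ is not trivial.
Choose $i$ with $\cF_i$ non--trivial and $\cF_{i+1}$ trivial, so that the
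members of $\cF_i$ and $\cF'_i$ are elementary abelian. The members of
$\cF_i$ contained in a Sylow $2$--subgroup generate a member $U\neq1$. As
the family is invariant under conjugation, $U$ is strongly closed and its
conjugates are the maximal members. The same holds in $\Gamma'$. By Lemma
\ref{lem:delta}(3), corresponding four--groups in $\cF_i$ and $\cF'_i$ have
the same value of $\delta$. This contradicts Proposition
\ref{prop:dichotomy}.
\end{proof}

\section{Solvability and the Mod $2$ Type of $B(q,G)$ for $q\ge4$}
\label{sec:main}

The purpose of this section is to prove the following theorem.

\begin{thm}\label{thm:main}
Let $q\ge4$ be an integer, and let $G$ and $H$ be finite groups such that
$B(q,G)$ and $B(q,H)$ have the same mod $2$ type. If $H$ is solvable, then
so is $G$.
\end{thm}

Two difficulties separate this from Theorem \ref{thm:poset}. Only subgroups
of bounded class are available, and only classes of homomorphisms correspond
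to each other, not individual subgroups. The hypotheses of the theorem,
including the solvability of $H$, are in force in Lemmas \ref{lem:extend}
and \ref{lem:central}. Using Theorem \ref{thm:count}, identify the functors
$\Rep_q(-,G)$ and $\Rep_q(-,H)$.

\begin{defin}
Let $\Lambda$ be the group of natural automorphisms of this functor which
preserve the numbers $|c|$. Two elements of $\Hom_q(T,G)\sqcup\Hom_q(T,H)$
are \textsl{similar} if their classes lie in the same $\Lambda$--orbit.
\end{defin}

Conjugation by an element of $G$ or of $H$ defines an element of $\Lambda$,
so conjugate homomorphisms are similar. Similar homomorphisms have the same
kernel, and they remain similar when composed with any homomorphism
$T_0\to T$.

\begin{lem}\label{lem:extend}
Let $T\le T_1$ be finite $2$--groups, and let $f\in\Hom_q(T,G)$ and
$f'\in\Hom_q(T,H)$ be similar. There is a bijection from the extensions of
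$f$ in $\Hom_q(T_1,G)$ to the extensions of $f'$ in $\Hom_q(T_1,H)$ which
sends each extension to a similar one.
\end{lem}

\begin{proof}
Fix a $\Lambda$--orbit $\tau$ of classes for $T_1$, and let $e(f)$ be the
number of extensions of $f$ whose class lies in $\tau$. This number is
invariant under conjugation, and hence is constant on the class $c$ of $f$.
So
$$e(f)=\frac1{|c|}\sum_{c_1\in\tau,\ c_1|_T=c}|c_1|.$$
The right hand side depends only on the $\Lambda$--orbit of $c$, and the
same formula holds for $H$.
\end{proof}

A \textsl{minimal non--solvable} group is a non--solvable group whose proper
subgroups are solvable. The next lemma uses a variant of the Hall--Higman
reduction to show that an action of such a group on a $2$--group can be seen
within subgroups of class three.

\begin{lem}\label{lem:central}
A minimal non--solvable subgroup $L$ of $G$ centralizes every $2$--subgroup
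of $G$ which it normalizes.
\end{lem}

\begin{proof}
The group $L$ is perfect. Its solvable radical $R$ contains every proper
normal subgroup. It also lies in every maximal subgroup, and so is
nilpotent. Thus $R/O_2(L)$ has odd order, while $L/R$ has even order by
\cite{FT}. Hence there is a $2$--element $t\in L\setminus R$ with
$t^2\in O_2(L)$. The conjugates of $t$ generate $L$.

Suppose that the lemma fails, and let $C$ be a $2$--subgroup of least order
which is normalized but not centralized by $L$. If $[C,L]<C$, then
$[C,L,L]=1$, and the three subgroups lemma gives $[C,L]=1$. So $C=[C,L]$.
Let $C_0$ be the product of $[C,O_2(L)]$ and the Frattini subgroup of $C$.
This is a proper subgroup of $C$, and it is normal in $CL$. Its centralizer
in $CL$ is a normal subgroup containing $L$, and therefore contains
$[C,L]=C$. Thus $C_0$ is central in $CL$.

The group $C/C_0$ is elementary abelian and $t^2$ acts trivially on it, so
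$(t-1)^2$ acts as zero. Therefore $C\langle t\rangle/C_0$ has class at most
two and $C\langle t\rangle$ has class at most three. Since $q\ge4$, it
belongs to $\cS(q,G)$. The same is true for every $L$--conjugate of $t$.

Let $c$ be the class of the inclusion $C\to G$ and let
$J=\{\alpha\in\Aut(C):\alpha^*c=c\}$. By the previous paragraph $J$ contains
the automorphisms induced by the conjugates of $t$, and so it contains
$L/C_L(C)$. On the other hand, $c$ is represented by an injection
$f'\colon C\to H$, and $f'\alpha$ is conjugate to $f'$ in $H$ for every
$\alpha\in J$. Thus $J$ embeds in $N_H(f'C)/C_H(f'C)$ and is solvable. As
$L$ is perfect it centralizes $C$, a contradiction.
\end{proof}

\begin{lem}\label{lem:A}
Let $G$ be any non--solvable finite group satisfying the conclusion of Lemma
\ref{lem:central}. Let $A$ be maximal among the abelian $2$--subgroups,
possibly trivial, with non--solvable centralizer. Then $C_G(A)/A$ is
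non--solvable and its $2$--local subgroups are solvable.
\end{lem}

\begin{proof}
Otherwise some minimal non--solvable subgroup $L$ of $C_G(A)$ normalizes a
$2$--subgroup $D$ with $A<D\le C_G(A)$. Then $L$ centralizes the abelian
group $\langle A,x\rangle$ for any $x\in D\setminus A$, contrary to the
choice of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $G$ is not solvable, and choose $A$ as in Lemma \ref{lem:A}.
Regard $A$ as a subgroup of $H$ by means of an injection in the same class
as the inclusion $A\to G$. Put
$$\Gamma=C_G(A)/A,\qquad\Gamma'=C_H(A)/A.$$
Call a subgroup $E$ of either group \textsl{small} if it is a $2$--group of
class at most two. Its preimage $\widetilde E$ then has class less than $q$.
An isomorphism $\theta\colon E\to E'$ between small subgroups of $\Gamma$
and $\Gamma'$ will be called \textsl{admissible} if it is induced by an
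isomorphism $\tilde\theta\colon\widetilde E\to\widetilde{E'}$ which is the
identity on $A$ and which, as a map to $H$, is similar to the inclusion
$\widetilde E\to G$.

This notion is symmetric in $G$ and $H$. The isomorphism of trivial groups
is admissible, and so is any restriction of an admissible isomorphism. By
Lemma \ref{lem:extend}, an admissible isomorphism on $E$ extends to one on
any small subgroup containing $E$. Here the extension is injective because
similar maps have the same kernel, and its image centralizes $A$ because $A$
is central in its domain.

\smallskip
\noindent\emph{Step 1: a descending series.}
Call a set of $2$--elements \textsl{closed} if it contains $xy$ whenever it
contains $x$ and $y$ and $\langle x,y\rangle$ is small. Let $\cD_0$ be the
set of all $2$--elements of $\Gamma$, and let $\cD_{i+1}$ be the smallest
closed set containing the squares of the elements of $\cD_i$. Define
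$\cD_i'\subset\Gamma'$ likewise. These sets are invariant under conjugation.
For every admissible $\theta$ and every $x$ in its domain,
\begin{equation}\label{eq:D}
x\in\cD_i\iff\theta(x)\in\cD_i'.
\end{equation}
By symmetry it is enough to prove the forward implication. Use induction on
$i$, and then on the number of multiplications needed to obtain $x$. If
$x=y^2$ with $y\in\cD_{i-1}$, restrict $\theta$ to $\langle x\rangle$ and
extend it to $\langle y\rangle$. If $x=yz$, where $y,z\in\cD_i$ need fewer
multiplications and generate a small subgroup, restrict $\theta$ to
$\langle x\rangle$ and extend it to $\langle y,z\rangle$. In both cases the
inductive hypothesis, applied to the extension, gives $\theta(x)\in\cD'_i$.

If $\cD_i'$ lies in a normal subgroup $M$ of the solvable group $\Gamma'$
and $M/M_1$ is a chief factor, then $\cD'_{i+1}\subset M_1$. So $\cD_i'$ is
eventually $\{1\}$. Every $2$--element of either group occurs in an
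admissible isomorphism, so (\ref{eq:D}) shows that $\cD_i=\{1\}$ exactly
when $\cD'_i=\{1\}$. Since $\Gamma$ has even order, there is an $i$ with
$\cD_i\ne\{1\}=\cD_{i+1}$. Put $\cC=\cD_i$ and $\cC'=\cD'_i$. Both sets are
closed, and all their elements have square $1$.

\smallskip
\noindent\emph{Step 2: strongly closed subgroups.}
Let $Q$ be a Sylow $2$--subgroup of $\Gamma$ and put $U=\cC\cap Q$. Suppose
that $x,y\in U$ do not commute. They generate a dihedral $2$--group of order
at least $8$. Each of its reflections is conjugate to $x$ or $y$, and so
lies in $\cC$. Two of these reflections generate a dihedral group of order
$8$, which is small. Their product has order four and lies in $\cC$, which
is impossible.

Hence $U$ is a non--trivial elementary abelian subgroup, and it is strongly
closed. Every $2$--subgroup contained in $\cC$ lies in a conjugate of $U$.
There is a subgroup $U'\le\Gamma'$ with the same properties relative to
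$\cC'$. Applying (\ref{eq:D}) in both directions gives $|U|=|U'|$. So it may
be assumed that there is an admissible isomorphism $\theta\colon U\to U'$.

\smallskip
\noindent\emph{Step 3: counting.}
Let $E\le U$. The claim is that $E$ lies in as many conjugates of $U$ as
$\theta(E)$ does of $U'$. Let $T$ be an abstract group containing
$\widetilde E$, such that $A$ is central in $T$ and $T/A$ is elementary
abelian of order $|U|$. Lemma \ref{lem:extend} matches the injections
$f\colon T\to G$ extending the inclusion of $\widetilde E$ with the
injections $f'\colon T\to H$ extending $\tilde\theta|_{\widetilde E}$. For a
matched pair, $f'f^{-1}$ induces an admissible isomorphism. By (\ref{eq:D}),
$f(T)/A\subset\cC$ if and only if $f'(T)/A\subset\cC'$. That is, $f(T)/A$ is
a conjugate of $U$ if and only if $f'(T)/A$ is a conjugate of $U'$.

Divide the number of such $f$ by the number of automorphisms of $T$ which
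fix $\widetilde E$ pointwise. The result counts the conjugates of $U$
containing $E$ whose preimage is isomorphic to $T$ over $\widetilde E$. The
same calculation applies in $H$. Summing over the isomorphism classes of $T$
over $\widetilde E$ proves the claim.

By Lemma \ref{lem:A} and Proposition \ref{prop:dichotomy}(2), $U$ contains a
four--group $V$ with $\delta_\Gamma(V)\ne1$. The claim and Lemma
\ref{lem:delta}(3) give $\delta_\Gamma(V)=\delta_{\Gamma'}(\theta V)$, and
the latter is $1$ by Proposition \ref{prop:dichotomy}(1). This contradiction
completes the proof.
\end{proof}

\begin{rem}
If $G$ has odd order, then $B(q,G)$ has the mod $2$ type of the point
$B(q,1)$ by Lemma \ref{lem:wedge}. In this way Theorem \ref{thm:main}
contains the Feit--Thompson Theorem.
\end{rem}

\section{The Map $B(q,G)\to BG$}\label{sec:fibration}

In this section the map $B(q,G)\to BG$, whose homotopy fibre is $E(q,G)$, is
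considered at the prime $2$. The target now supplies the fusion, and this
allows the two lowest stages to be treated.

\begin{thm}\label{thm:map}
Let $q\ge2$. Suppose that the maps $B(q,G)\to BG$ and $B(q,H)\to BH$ have
the same mod $2$ type, and that $H$ is solvable. Then either $G$ is
solvable, or $q=2$ and $PSL_2(\F_{243})$ is a quotient of a subgroup of $G$.
\end{thm}

\begin{proof}
For a finite $2$--group $T$ there is a natural bijection
$[BT,BG^\wedge]\cong\Hom(T,G)/G$, and the component of a homomorphism $f$ in
the mapping space is $BC_G(f(T))^\wedge$ (\cite{BL}, Proposition 2.1). So
the hypothesis gives natural bijections $\Hom(T,G)/G\cong\Hom(T,H)/H$,
compatible with those of Theorem \ref{thm:count}. They preserve injectivity,
and hence identify a Sylow $2$--subgroup $Q$ of $G$ with one of $H$. By
naturality, two homomorphisms $T\to Q$ are conjugate in $G$ if and only if
they are conjugate in $H$. Adding the numbers $|c|$ over the conjugacy class
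of an inclusion gives
\begin{equation}\label{eq:index}
|G:C_G(P)|=|H:C_H(P)|\quad\text{for all $P\le Q$ of class less than $q$.}
\end{equation}

Assume that $G$ is not solvable. For $D\le Q$ the group
$N_G(D)/C_G(D)\cong N_H(D)/C_H(D)$ is solvable, so $G$ satisfies the
conclusion of Lemma \ref{lem:central}. Choose $A$ as in Lemma \ref{lem:A},
and conjugate it into $Q$ so that $|C_Q(A)|$ is as large as possible. Then
$C_Q(A)$ is a Sylow $2$--subgroup of both $C_G(A)$ and $C_H(A)$, and these
groups induce the same fusion on it. Put $\Gamma=C_G(A)/A$,
$\Gamma'=C_H(A)/A$ and $\overline Q=C_Q(A)/A\neq1$. Two subgroups of
$\overline Q$ are conjugate in $\Gamma$ if and only if they are conjugate in
$\Gamma'$.

Let $U\le\overline Q$ be the subgroup which maps onto the elements of order
at most two in the centre of $O_2(\Gamma'/O(\Gamma'))$. It is non--trivial,
elementary abelian and strongly closed in $\Gamma'$, hence also in $\Gamma$.
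So Proposition \ref{prop:dichotomy} applies to both groups. Let $S$ be the
simple section of $\Gamma$ which it provides.

For $E\le U$ put $\pi(E)=n_\Gamma(E)/n_\Gamma(1)$, and define $\pi'(E)$
using $\Gamma'$. By double counting, $\pi(E)$ is the number of conjugates of
$E$ in $\overline Q$ divided by
$$|\Gamma:N_\Gamma(E)|=
\frac{|G:C_G(\widetilde E)|}
{|G:C_G(A)|\cdot|N_{C_G(A)}(\widetilde E):C_G(\widetilde E)|},$$
where $\widetilde E$ is the preimage of $E$. The last index is determined by
fusion. So (\ref{eq:index}) gives $\pi(E)=\pi'(E)$ whenever $\widetilde E$
has class less than $q$. If this condition held for some four--group
$V\le U$, then $\delta_\Gamma(V)=\delta_{\Gamma'}(V)$, which is false. Since
$\widetilde U$ has class at most two, it follows that $q=2$ and that
$\widetilde U$ is not abelian.

This excludes the groups of type a). If $S$ is $Sz(2^n)$ or $PSU_3(2^n)$,
then $U=Z(P)=[P,P]$, where $P\le\overline Q$ maps isomorphically onto a
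Sylow $2$--subgroup of $S$. Thus $\widetilde U=[\widetilde P,\widetilde P]A$
lies in the second centre of $\widetilde P$. The second centre commutes with
the commutator subgroup, so $\widetilde U$ is abelian. If
$S=PSL_2(\F_{2^n})$, the commutator pairing $U\times U\to A$ is invariant
under $N_\Gamma(U)$, which induces on $U\cong\F_{2^n}$ multiplication by a
generator $\zeta$ of $\F_{2^n}^\times$. The eigenvalues of this operator are
the $\zeta^{2^i}$ with $0\le i<n$. A non--zero invariant pairing therefore
requires $2^n-1$ to divide some $2^i+2^j$, and this is impossible for
$n\ge3$.

So $S=PSL_2(\F_r)$ is of type b), and $U=V$ is a four--group. The groups
$\widetilde V_i$ are abelian, so $\pi(V_i)=\pi'(V_i)$. Hence
$$\delta_\Gamma(V)=\delta_\Gamma(V)/\delta_{\Gamma'}(V)
=\bigl(\pi(V)/\pi'(V)\bigr)^2 .$$
By (\ref{eq:psl}), $r(r+\epsilon)/6$ is a rational square. Write $r=\ell^k$
with $\ell$ prime. Then $k$ is odd, since $r\not\equiv1\pmod 8$. Taking
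$\ell$--adic valuations shows that $\ell=3$. Thus $\epsilon=-1$, $k\ge3$,
and $(3^k-1)/2$ is a square. Ljunggren \cite{Lj} proved that for integers
$x>1$ and $k>2$, the number $(x^k-1)/(x-1)$ is a square only when $(x,k)$ is
$(3,5)$ or $(7,4)$. Therefore $r=243$.
\end{proof}

\section{Counterexamples for $B(2,G)$}\label{sec:examples}

This section shows that Theorem \ref{thm:main} fails for $q=2$, even if all
primes are used, and that the exception in Theorem \ref{thm:map} is needed.
Both constructions use groups in which the maximal abelian $p$--subgroups
meet along a common central subgroup, as do the maximal abelian subgroups of
the transitively commutative groups in \cite{ACT}, Section 8.

Let $X_2(N)$ denote the union of $N$ copies of $B\Z/4$ along $B\Z/2$. For an
odd prime $p$, let $X_p(N)$ denote the union of $N$ copies of $B(\Z/p)^2$
along $B\Z/p$. Note that
$B(2,G_1\times G_2)_p=B(2,G_1)_p\times B(2,G_2)_p$.

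\begin{exm}\label{exm:two}
The group $SL_2(\F_5)$ has a unique involution and Sylow $2$--subgroup
$Q_8$. It has $15$ cyclic subgroups of order four, so
$B(2,SL_2(\F_5))_2=X_2(15)$. For odd $m$ let $H_2(m)=\Z/m\rtimes\Z/4$, with
a generator acting by inversion. Then $B(2,H_2(m))_2=X_2(m)$. Thus
$B(2,SL_2(\F_5))$ has the same mod $2$ type as $B(2,H_2(15))$.
\end{exm}

\begin{exm}\label{exm:odd}
Let $p$ be odd, and let $w$ be a product of primes congruent to $1$ modulo
$p$. Let the non--abelian group $P$ of order $p^3$ and exponent $p$ act on
$\Z/w$ through a quotient $P/P_0$ of order $p$, without non--zero fixed
points. The group $H_p(w)=\Z/w\rtimes P$ has $w$ Sylow $p$--subgroups, any
two of which meet in $P_0$. Each contains $p$ subgroups of order $p^2$
besides $P_0$. Any two subgroups of order $p^2$ in $H_p(w)$ meet in $Z(P)$.
Hence $B(2,H_p(w))_p=X_p(1+pw)$.
\end{exm}

\begin{thm}\label{thm:example}
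There are a non--solvable group $G$ and a supersolvable group $H$ with
$B(2,G)_p\cong B(2,H)_p$ for every prime $p$. In particular $B(2,G)$ and
$B(2,H)$ receive integral homology equivalences from the same space. They
have isomorphic integral cohomology rings and homotopy equivalent
suspensions.
\end{thm}

\begin{proof}
Since $45^2\equiv5\pmod{101}$, the rotation representation of $A_5$ can be
realized on $W=\F_{101}^3$. Every non--identity element fixes exactly a
line. Let $G_0=W\rtimes SL_2(\F_5)$, with the action through $A_5$. The
group $SL_2(\F_5)$ has $15$, $10$ and $6$ cyclic subgroups of orders $4$,
$3$ and $5$ respectively, and each has $101^2$ lifts to $G_0$. The unique
involution of $G_0$ is central. Hence
\begin{align*}
B(2,G_0)_2&=X_2(153015),\\
B(2,G_0\times\Z/3)_3&=X_3(102010),\\
B(2,G_0\times\Z/5)_5&=X_5(61206).
\end{align*}
Now $102010=1+3\cdot34003$, where $34003=37\cdot919$ is a product of primes
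congruent to $1$ modulo $3$. Also $61206=1+5\cdot12241$, where $12241$ is a
prime congruent to $1$ modulo $5$. Put
\begin{align*}
G&=G_0\times\Z/15\times\Z/153015\times\Z/34003\times\Z/12241,\\
H&=H_2(153015)\times H_3(34003)\times H_5(12241)\times W.
\end{align*}
Each factor of $H$ has a cyclic normal subgroup with nilpotent quotient, so
$H$ is supersolvable. By Examples \ref{exm:two} and \ref{exm:odd}, and since
$153015=3\cdot5\cdot101^2$, the primary parts of both spaces at $2$, $3$ and
$5$ are
$$X_2(153015),\qquad X_3(102010)\times B\Z/3,\qquad
X_5(61206)\times B\Z/5 .$$
At every other prime the Sylow subgroups of $G$ and $H$ are normal, abelian
and isomorphic. The remaining assertions follow from Lemma \ref{lem:wedge}.
\end{proof}

\begin{exm}\label{exm:243}
Let $G=SL_2(\F_{243})$ and $H=(\Z/99)^3\rtimes SL_2(\F_3)$. Here
$SL_2(\F_3)$ acts through $A_4$, regarded as the group of signed permutation
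matrices which rotate a tetrahedron. Both $G$ and $H$ have Sylow
$2$--subgroup $Q_8$ and a unique involution. The numbers of their cyclic
subgroups of order four are
$$243\cdot242/2=29403\qquad\text{and}\qquad3\cdot99^2=29403 .$$
So $B(2,G)_2$ and $B(2,H)_2$ can both be identified with $X=X_2(29403)$. In
each group $SL_2(\F_3)$ is a subgroup of odd index which controls
$2$--fusion. This identifies $BG^\wedge$ and $BH^\wedge$ with the simply
connected space $Z=BSL_2(\F_3)^\wedge$.

The two resulting maps $X\to Z$ are homotopic. Indeed, all injections
$\Z/4\to G$ are conjugate. So the maps are homotopic on each copy of
$B\Z/4$, and they may be assumed to agree on $B\Z/2$. On the components of
the injections, the restriction fibration
$$\Map(B\Z/4,Z)\longrightarrow\Map(B\Z/2,Z)$$
has the simply connected base $BC_G(-1)^\wedge\simeq Z$, and hence has
connected fibres. The homotopies can therefore be chosen relative to
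$B\Z/2$, and they fit together. Since the completion maps of $BG$ and $BH$
are mod $2$ equivalences, the maps $B(2,G)\to BG$ and $B(2,H)\to BH$ have
the same mod $2$ type. Yet $H$ is solvable and $G$ is perfect.
\end{exm}

Subgroups of class three were used twice in Section \ref{sec:main}, in Lemma
\ref{lem:central} and as the preimages of small subgroups. One case is
therefore not settled by the results above.

\medskip
\noindent\textbf{Question}: \emph{Does the mod $2$ type of the space
$B(3,G)$ determine whether $G$ is solvable?}

\end{document}
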